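\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem-m}{Main Theorem}
\newtheorem*{theorem-x}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\cs}{\mathbf{s}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\xp}{\mathfrak{p}}
\newcommand{\xt}{\mathfrak{t}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\tlf}{\trianglelefteq}
\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\ord}{\operatorname{Or}}
\newcommand{\dom}{\operatorname{dom}}
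\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title{A short proof of the cofinality spectrum theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C20, 03C45, 03E17}

\begin{abstract}
We give a short proof of the theorem of Malliaris and Shelah that a cofinality spectrum problem has no cuts below its treetops cardinal. The proof contains a single construction of a path through a tree, and it needs neither arithmetic nor the uniqueness of lower cofinalities. We include full derivations of $\xp=\xt$ and of the maximality of $SOP_2$ in Keisler's order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Malliaris and Shelah \cite{MS} obtained the equality $\xp=\xt$ and the maximality of $SOP_2$ in Keisler's order from one theorem about linear orders and trees. We give a short proof of that theorem, in its original generality, and of both consequences.

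The set-theoretic consequence is the quicker to describe. Write $A\subseteq^* B$ if $A\setminus B$ is finite.

\begin{defn}
A \emph{pseudo-intersection} of a family of subsets of $\omega$ is an infinite set which is $\subseteq^*$ every member. The cardinal $\xp$ is the least size of a family which has no pseudo-intersection although all its finite subfamilies have infinite intersection. The cardinal $\xt$ is the least length of a $\subseteq^*$-decreasing sequence of infinite sets with no pseudo-intersection.
\end{defn}

One has $\aleph_1\le\xp\le\xt$. Rothberger \cite{Ro} showed in 1948 that $\xp=\aleph_1$ forces equality, and the general case remained open until \cite{MS}.

The model-theoretic consequence concerns Keisler's order \cite{Ke}, in which a complete countable theory $T_1$ lies below $T_2$ if every regular ultrafilter saturating $T_2$ saturates $T_1$. Shelah \cite{Sh500} proved that theories with $SOP_3$ are maximal, and \cite{MS} extended this to $SOP_2$. Chernikov \cite{Ch} has since shown that $SOP_2$ and $SOP_3$ agree for theories, which gives another route to this one consequence.

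The common source of the two results is a statement about a \emph{cofinality spectrum problem} $\cs$. This is a structure carrying a family of pseudofinite linear orders, each with a definable tree of sequences. Let $\xt_\cs$ be the least length of an increasing sequence with no upper bound in one of the trees. Let $\mc(\cs,\xt_\cs)$ be the set of pairs of regular cardinals below $\xt_\cs$ which are the two cofinalities of a cut in one of the orders. Central Theorem 9.1 of \cite{MS} says that this set is empty. The difficult case is a $(\kappa,\lambda)$-cut with $\kappa<\lambda$.

The original proof establishes that $\kappa$ determines $\lambda$, proves a local saturation theorem, develops G\"odel coding and a notion of internal cardinality, and treats the difficult case in a tree of sequences of $6$-tuples. See \cite{CM} for an exposition, and Fremlin \cite{Fr}, following Stepr\=ans, for a version aimed at $\xp=\xt$. The simplest earlier proof we know is Ulrich's \cite{Ul}. It is restricted to models of $ZFC^-$, where coding is free. It builds paths through trees in four separate arguments: for saturation, for uniqueness, for symmetric cuts and for asymmetric cuts. In the last of these, each entry of a node consists of a bound, a set and a colouring of the pairs from that set, and successive colourings must cohere.

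Our main simplification is to take the colouring out of the tree. Each row of the colouring is used as a parameter for one definable set, and these sets are fixed in advance (Lemma \ref{l:sets}). No coherence has to be maintained, and the asymmetric case becomes an application of the same extension lemma (Lemma \ref{l:ext}) which gives saturation and the symmetric case. That lemma supplies a definable function on the very order containing the cut, so there is no cut to transfer and no need for uniqueness. Finally, one short overspill argument (Lemma \ref{l:code}) replaces all the arithmetic. This is why the proof covers arbitrary cofinality spectrum problems.

Several ideas are inherited. From \cite{MS} come the method of cutting back an upper bound at limit stages, the arguments for symmetric cuts and for local saturation, and the decisive idea of colouring the pairs from $\kappa^+$ with $\kappa$ colours and applying the pigeonhole principle. Lemma \ref{l:ext} is a common form of the constructions in \cite[\S\S 3, 4, 6]{MS}. Comparing the colours directly with points on the other side of the cut is as in \cite[\S 3]{Ul}. The applications follow \cite[\S\S 10, 11, 14]{MS} and \cite[\S 4]{Ul}.

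Section \ref{s:setting} fixes the setting, and Section \ref{s:ext} proves the extension lemma. Sections \ref{s:sym} and \ref{s:asym} fill symmetric and asymmetric pre-cuts, and Section \ref{s:main} completes the proof. These five sections quote no outside results. Sections \ref{s:uf} and \ref{s:pt} give the applications and are independent of one another.

\subsection{The theorems proved here}
All three are due to Malliaris and Shelah.

\begin{theorem-m}[Theorem \ref{t:main}]
Every cofinality spectrum problem $\cs$ satisfies $\mc(\cs,\xt_\cs)=\emptyset$.
\end{theorem-m}

\begin{theorem-x}[Theorem \ref{t:uf}, Conclusion \ref{c:sop}]
A regular ultrafilter on $\lambda$ is good if and only if it has $\lambda^+$-treetops. All theories with $SOP_2$ are maximal in Keisler's order.
\end{theorem-x}

\begin{theorem-x}[Theorem \ref{t:pt}]
$\xp=\xt$.
\end{theorem-x}

\section{Orders and their trees}\label{s:setting}

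We first isolate the part of the definition of a cofinality spectrum problem that the proof uses.

\begin{conv}
We work in a structure $N$. \emph{Definable} means definable in $N$ with parameters, and elements of definable sets may be tuples. A definable linear order is \emph{pseudofinite} if each nonempty definable subset has a least and a greatest element. In such an order, $0$ is the least element and $n+1$ is the successor of $n$. An element is \emph{finite} if it has finitely many predecessors, and \emph{infinite} otherwise. We abbreviate ``finite intersection property'' to f.i.p.
\end{conv}

\begin{defn}\label{d:system}
A \emph{system} $\cs$ in $N$ consists of an index set $\ord(\cs)$ and the following data for each $\ma\in\ord(\cs)$.
\begin{enumerate}
\item A pseudofinite order $(X_\ma,<_\ma)$ and an infinite element $d_\ma\in X_\ma$.
\item A definable set $\mct_\ma$ of sequences. Each $\sigma\in\mct_\ma$ is determined by its length $\lg(\sigma)\le_\ma d_\ma$ and its entries $\sigma(n)\in X_\ma$ for $n<_\ma\lg(\sigma)$, and these are given by definable functions. The set $\mct_\ma$ contains the empty sequence, is closed under initial segments $\sigma\rstr n$, and contains $\sigma^\frown x$ whenever $\sigma\in\mct_\ma$, $\lg(\sigma)<_\ma d_\ma$ and $x\in X_\ma$. We order it by initial segment, written $\tlf$.
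\item An index $\mb\in\ord(\cs)$ and a definable bijection $X_\ma\times X_\ma\to X_\mb$, by which we identify these two sets.
\end{enumerate}
\end{defn}

\begin{defn}\label{d:card}
Let $\xt_\cs$ be the least infinite regular $\theta$ such that some $\mct_\ma$ contains a strictly increasing $\theta$-sequence with no upper bound ($\infty$ if there is none).

For infinite regular $\kappa_1,\kappa_2$, a \emph{$(\kappa_1,\kappa_2)$-pre-cut} in a linear order is a strictly increasing sequence $\langle a_i:i<\kappa_1\rangle$ lying entirely below a strictly decreasing sequence $\langle b_j:j<\kappa_2\rangle$. It is \emph{filled} by $x$ if $a_i\le x\le b_j$ for all $i,j$, and it is a \emph{cut} if nothing fills it. Let $\mc(\cs,\xt_\cs)$ be the set of pairs $(\kappa_1,\kappa_2)$ with $\kappa_1+\kappa_2<\xt_\cs$ such that some $X_\ma$ has a $(\kappa_1,\kappa_2)$-cut.
\end{defn}

\begin{disc}\label{d:csp}
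Every cofinality spectrum problem is a system, with the same $\xt_\cs$ and $\mc(\cs,\xt_\cs)$. In the notation of \cite[\S 2]{MS}, take $N=M_1^+$ and let $\ord(\cs)$ consist of the nontrivial orders, as is the standing convention there. Our (1), (2) and (3) are then provided by clauses (2)--(4), (7) and (5), respectively, of \cite[Definition 2.3]{MS}. (Trees there are understood to contain the empty sequence and to be closed under restriction.) We make no use of clause (6), which concerns the order on a product.
\end{disc}

Fix a system $\cs$. The next lemma is all the coding we need. It is trivial in a model of set theory, where one may use pseudofinite sets themselves as codes.

\begin{lemma}\label{l:code}
Let $X=X_\ma$. There are an infinite $r\in X$ and a uniformly definable family $\langle Y_z:z\in X\rangle$ of subsets of $X$ such that every finite subset of $[0,r)$ equals some $Y_z$.
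\end{lemma}

\begin{proof}
Let $X_\mb=X\times X$. For $\sigma\in\mct_\mb$ and $z\in X$, put
\[ Y^\sigma_z=\{k\in X:(k,z)\text{ is an entry of }\sigma\}. \]
Let $R$ be the definable set of those $r\in X$ for which there is $\sigma$ such that the family $\{Y^\sigma_z:z\in X\}$ contains $\emptyset$ and is closed under adding any one element of $[0,r)$. Every finite $r$ is in $R$: label the subsets of $[0,r)$ by distinct elements $z$ of the infinite set $X$, and let $\sigma$ list the finitely many pairs $(k,z)$ with $k$ in the set labelled $z$. Hence $r=\max R$ is infinite. Take $Y_z=Y^\sigma_z$ for a corresponding $\sigma$.
\end{proof}

\section{Short increasing sequences lie on definable ones}\label{s:ext}

We shall prove, by induction on $\lambda<\xt_\cs$, that any $\lambda$ definable subsets of an $X_\ma$ with the f.i.p.\ have a common point. Sections \ref{s:ext}--\ref{s:asym} take place under the inductive hypothesis.

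\begin{hyp}\label{h}
$\lambda<\xt_\cs$ is an infinite cardinal, and:
\begin{itemize}
\item[$(*)$] for every $\ma\in\ord(\cs)$, any family of fewer than $\lambda$ definable subsets of $X_\ma$ with the f.i.p.\ has a common point.
\end{itemize}
\end{hyp}

\begin{lemma}[Extension]\label{l:ext}
Let $X=X_\ma$, let $\prec$ be a definable transitive relation on $X$, and let $\delta\le\lambda$ be an ordinal. Suppose that elements $p_\alpha\in X$ and definable sets $A_\alpha\subseteq X$, for $\alpha<\delta$, satisfy
\[ p_\beta\prec p_\alpha\ \text{ for }\beta<\alpha,\qquad p_\alpha\in A_\beta\ \text{ for }\beta\le\alpha. \]
Then there are $\sigma\in\mct_\ma$ and a strictly increasing sequence $\langle n_\alpha:\alpha<\delta\rangle$ below $\lg(\sigma)$ such that:
\begin{itemize}
\item[(a)] $\sigma$ is $\prec$-increasing, that is, $\sigma(m)\prec\sigma(n)$ whenever $m<n<\lg(\sigma)$;
\item[(b)] $\sigma(n_\alpha)=p_\alpha$ for all $\alpha<\delta$;
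\item[(c)] $\sigma(n)\in A_\beta$ whenever $\beta\le\alpha<\delta$ and $n_\beta\le n\le n_\alpha$.
\end{itemize}
Moreover, the $n_\alpha$ can be taken below any given infinite $r\in X$.
\end{lemma}

\begin{proof}
We may assume $r\le d_\ma$. Call $n$ \emph{low} if the interval $(n,r)$ is infinite. We choose a strictly $\tlf$-increasing sequence of nodes $\sigma_\alpha$, of length $n_\alpha+1$ with $n_\alpha$ low, such that $\sigma_\alpha$ satisfies (a)--(c) for indices at most $\alpha$.

At stage $\alpha$ it is enough to find $\tau\in\mct_\ma$ such that:
\begin{itemize}
\item[(i)] $\lg(\tau)$ is low;
\item[(ii)] $\tau$ is $\prec$-increasing and all its entries are $\prec p_\alpha$;
\item[(iii)] for each $\beta<\alpha$, $\tau$ extends $\sigma_\beta$, and $\tau(n)\in A_\beta$ for $n_\beta\le n<\lg(\tau)$.
\end{itemize}
For then we can put $n_\alpha=\lg(\tau)$ and $\sigma_\alpha=\tau^\frown p_\alpha$.

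For each $\gamma<\alpha$, the node $\sigma_\gamma$ satisfies (i), (ii) and the instances $\beta\le\gamma$ of (iii). So if $\alpha=\gamma+1$ we take $\tau=\sigma_\gamma$. If $\alpha=0$ we take the empty sequence. If $\alpha$ is a limit, then $\cf(\alpha)<\xt_\cs$, so the earlier nodes have an upper bound $\rho$. We look for $\tau$ of the form $\rho\rstr m$ with $m\le\lg(\rho)$. Now (i)--(iii) amount to $|\alpha|+\aleph_0<\lambda$ definable conditions on $m$, and any finitely many of them are met by $m=n_\gamma+1$ for large enough $\gamma<\alpha$. By $(*)$, some $m$ meets them all.

This completes the recursion. Since $\delta\le\lambda<\xt_\cs$, the $\sigma_\alpha$ have an upper bound. Let $\sigma$ be its longest $\prec$-increasing initial segment.
\end{proof}

\begin{cor}\label{c:long}
Below each infinite $r\in X_\ma$ there is a strictly increasing sequence of length $\lambda$.
\end{cor}

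\begin{proof}
Take the $n_\alpha$ from Lemma \ref{l:ext}, with $p_\alpha=0$, $A_\alpha=X_\ma$, and $\prec$ holding between all pairs.
\end{proof}

\begin{cor}[Interpolation]\label{c:int}
Let $X=X_\ma$ and $\delta\le\lambda$. Let $\langle x_\alpha:\alpha<\delta\rangle$ be strictly increasing or strictly decreasing in $X$, and let $z_\alpha\in X$ for $\alpha<\delta$. Then there is a definable partial function $h$ from $X$ to $X$ with $h(x_\alpha)=z_\alpha$ for all $\alpha<\delta$.

Suppose also that definable sets $A_\beta\subseteq X\times X$ satisfy $(x_\alpha,z_\alpha)\in A_\beta$ for $\beta\le\alpha<\delta$. Then $h$ can be chosen so that $(x,h(x))\in A_\beta$ whenever $\beta\le\alpha<\delta$ and $x\in\dom(h)$ lies in the closed interval with endpoints $x_\beta,x_\alpha$.
\end{cor}

\begin{proof}
Apply Lemma \ref{l:ext} in $X\times X$ to $p_\alpha=(x_\alpha,z_\alpha)$, where $\prec$ compares first coordinates strictly, in the direction of the given sequence. By (a), the entries of $\sigma$ form the graph of a function $h$, listed in monotone order of the argument. So (b) and (c) give the two assertions. For the first assertion alone, take $A_\beta=X\times X$.
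\end{proof}

\section{Symmetric pre-cuts are filled}\label{s:sym}

\begin{lemma}\label{l:sym}
Every $(\lambda,\lambda)$-pre-cut in $X=X_\ma$ is filled.
\end{lemma}

\begin{proof}
Let the two sides be $\langle a_\alpha:\alpha<\lambda\rangle$ and $\langle b_\alpha:\alpha<\lambda\rangle$. Apply Lemma \ref{l:ext} in $X\times X$ to $p_\alpha=(a_\alpha,b_\alpha)$ and $A_\alpha=X\times X$, where $(x,y)\prec(x',y')$ means $x\le x'\le y'\le y$. If $(x,y)$ is the last entry of $\sigma$, then $p_\alpha\prec(x,y)$ for every $\alpha$. So $x$ fills the pre-cut.
\end{proof}

\section{Asymmetric pre-cuts are filled}\label{s:asym}

In this section $X=X_\ma$, the order $<$ on $X$ is either $<_\ma$ or its reverse, and $\kappa<\lambda$ is an infinite cardinal. Thus $\kappa^+\le\lambda$.

\begin{disc}[Strategy]
Being an upper bound of an increasing $\kappa$-sequence is a conjunction of $\kappa$ conditions. Lemma \ref{l:sets} trades these for $\kappa^+$ conditions, in one more variable, any $\kappa^+$ of which already suffice. We interpolate along the $\lambda$-side of a supposed cut so as to meet the new conditions. Each of them then continues to hold for some distance into the $\kappa$-side. There are only $\kappa$ distances to consider, so $\kappa^+$ of the conditions hold at a single point of the $\kappa$-side, which is absurd.
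\end{disc}

\begin{lemma}\label{l:sets}
Let $\langle a_i:i<\kappa\rangle$ be increasing in $(X,<)$. There are definable sets $P_\beta\subseteq X\times X$, for $\beta<\kappa^+$, such that:
\begin{itemize}
\item[(a)] if $x\ge a_i$ for all $i$, then for each finite $u\subseteq\kappa^+$ there is $z$ with $(x,z)\in\bigcap_{\beta\in u}P_\beta$;
\item[(b)] if $(x,z)\in P_\beta$ for $\kappa^+$ many $\beta$, then $x\ge a_i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $r$ and $\langle Y_z:z\in X\rangle$ from Lemma \ref{l:code}. By Corollary \ref{c:long}, choose a strictly $<_\ma$-increasing sequence $\langle k_\beta:\beta<\kappa^+\rangle$ which is $<_\ma$-below $r$. For each $\beta<\kappa^+$, fix an injection $g_\beta:\beta\to\kappa$. Corollary \ref{c:int} gives a definable partial function $f_\beta$ with
\[ f_\beta(k_\gamma)=a_{g_\beta(\gamma)}\qquad(\gamma<\beta). \]
Restrict $f_\beta$ to $\{k:k<_\ma k_\beta\}$, so that $k_\gamma\in\dom(f_\beta)$ exactly when $\gamma<\beta$. Put
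\[ P_\beta=\{(x,z): k_\beta\in Y_z,\text{ and } f_\beta(k)\le x\text{ for all }k\in Y_z\cap\dom(f_\beta)\}. \]

For (a), choose $z$ with $Y_z=\{k_\beta:\beta\in u\}$. Every value of an $f_\beta$ on this set is some $a_i$.

For (b), let $W=\{\beta:(x,z)\in P_\beta\}$ have size $\kappa^+$, and choose $\beta\in W$ with $|W\cap\beta|=\kappa$. For each $\gamma\in W\cap\beta$ we have $k_\gamma\in Y_z$, and hence $a_{g_\beta(\gamma)}\le x$. As $g_\beta$ is injective, the indices $g_\beta(\gamma)$ so obtained are unbounded in $\kappa$.
\end{proof}

\begin{theorem}\label{t:asym}
Every $(\kappa,\lambda)$-pre-cut in $(X,<)$ is filled.
\end{theorem}

\begin{proof}
Suppose that $\langle a_i:i<\kappa\rangle$ and $\langle b_\alpha:\alpha<\lambda\rangle$ form a cut. Take the sets $P_\beta$ of Lemma \ref{l:sets}, and put $P_\beta=X\times X$ for $\kappa^+\le\beta<\lambda$. By Lemma \ref{l:sets}(a) and $(*)$, for each $\alpha<\lambda$ there is $z_\alpha$ with $(b_\alpha,z_\alpha)\in P_\beta$ for all $\beta\le\alpha$. Corollary \ref{c:int} now gives a definable partial function $h$, defined at every $b_\alpha$, such that
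\[ x\in\dom(h)\ \text{ and }\ b_\alpha\le x\le b_\beta\quad\Longrightarrow\quad(x,h(x))\in P_\beta. \]
Thus, for $\beta<\kappa^+$, the definable set
\[ B_\beta=\{x\in\dom(h): x\le b_\beta\text{ and }(x,h(x))\notin P_\beta\} \]
lies below every $b_\alpha$. If it is nonempty, it has a greatest element, which does not fill the cut. So in any case $B_\beta$ lies strictly below $a_{i(\beta)}$ for some $i(\beta)<\kappa$. Fix $i$ such that $i(\beta)=i$ for $\kappa^+$ many $\beta$.

Let $x$ be the least element of $\dom(h)$ with $x\ge a_i$. Every $b_\alpha$ is in $\dom(h)$ and above $a_i$, so $x$ exists and $x\le b_\alpha$ for all $\alpha$. Whenever $i(\beta)=i$ we have $x\notin B_\beta$, and so $(x,h(x))\in P_\beta$. By Lemma \ref{l:sets}(b), $x\ge a_j$ for all $j<\kappa$. So $x$ fills the cut, a contradiction.
\end{proof}

\begin{concl}\label{c:fill}
Let $L,R\subseteq X_\ma$ be nonempty sets of size at most $\lambda$, with $l\le m$ for all $l\in L$ and $m\in R$. Then some $x$ satisfies $l\le x\le m$ for all $l\in L$ and $m\in R$.
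\end{concl}

\begin{proof}
This is clear if $L$ has a greatest element or $R$ a least one. Otherwise, pass to a cofinal sequence in $L$ and a coinitial sequence in $R$, obtaining a $(\kappa_1,\kappa_2)$-pre-cut with $\kappa_1,\kappa_2\le\lambda$. If both are below $\lambda$, apply $(*)$ to the closed intervals with one endpoint on each side. If both equal $\lambda$, use Lemma \ref{l:sym}. If just one equals $\lambda$, use Theorem \ref{t:asym}, reversing the order if necessary.
\end{proof}

\section{$\mc(\cs,\xt_\cs)$ is empty}\label{s:main}

We now discharge Hypothesis \ref{h}.

\begin{theorem}\label{t:compact}
Let $\cs$ be a system and $\ma\in\ord(\cs)$. Any family of fewer than $\xt_\cs$ definable subsets of $X_\ma$ with the f.i.p.\ has a common point.
\end{theorem}

\begin{proof}
We use induction on the size $\lambda$ of the family, for all $\ma$ at once. The finite case is trivial, so we may assume Hypothesis \ref{h}. List the family as $\langle A_\alpha:\alpha<\lambda\rangle$, and use $(*)$ to choose $p_\alpha\in\bigcap_{\beta\le\alpha}A_\beta$. Lemma \ref{l:ext}, with $\prec$ holding between all pairs, gives $\sigma$ and $\langle n_\alpha:\alpha<\lambda\rangle$.

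For $\beta<\lambda$, let $m_\beta$ be the greatest $m<\lg(\sigma)$ such that $\sigma(n)\in A_\beta$ for all $n\in[n_\beta,m]$. By Lemma \ref{l:ext}(c), $n_\alpha\le m_\beta$ for all $\alpha,\beta$. By Conclusion \ref{c:fill}, some $n$ lies in every interval $[n_\beta,m_\beta]$. Then $\sigma(n)$ lies in every $A_\beta$.
\end{proof}

\begin{theorem}\label{t:main}
For every system $\cs$, and in particular for every cofinality spectrum problem, $\mc(\cs,\xt_\cs)=\emptyset$.
\end{theorem}

\begin{proof}
Given a $(\kappa_1,\kappa_2)$-pre-cut in $X_\ma$ with $\kappa_1+\kappa_2<\xt_\cs$, apply Theorem \ref{t:compact} to the intervals $[a_i,b_j]$.
\end{proof}

\section{Treetops imply goodness, and $SOP_2$ is maximal}\label{s:uf}

Both applications use the following system.

\begin{defn}\label{d:uf}
Let $\de$ be an ultrafilter on $I$, and let $N=(V_\omega,\in)^I/\de$. The system $\cs(\de)$ is indexed by the nonstandard natural numbers $e$ of $N$. We put $X_e=[0,e]$ and $d_e=e$, and let $\mct_e$ be the set of sequences in $N$ of length at most $e$ with entries in $X_e$. For $x$ in an ultraproduct, $x[i]$ is the $i$th coordinate of a chosen representative.
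\end{defn}

By \L o\'s's theorem this is a system, with $X_e\times X_e$ in definable bijection with $X_{e^2+2e}$. Each $\mct_e$ is an ultraproduct of finite subtrees $S_i$ of $\omega^{<\omega}$.

For the rest of this section, $\de$ is a \emph{regular} ultrafilter on a set $I$ of infinite cardinality $\lambda$. That is, there are $Z_\alpha\in\de$, for $\alpha<\lambda$, such that each set $w(i)=\{\alpha:i\in Z_\alpha\}$ is finite. Theories are complete and countable.

\begin{defn}\mbox{}
\begin{enumerate}
\item $\de$ is \emph{good} if, for each $f:[\lambda]^{<\omega}\to\de$ with $f(v)\subseteq f(u)$ for $u\subseteq v$, there is $f':[\lambda]^{<\omega}\to\de$ with $f'(u)\subseteq f(u)$ and $f'(u\cup v)=f'(u)\cap f'(v)$ for all $u,v$.
\item $\de$ has \emph{$\lambda^+$-treetops} if, in the $\de$-ultrapower of any tree, every increasing sequence of length at most $\lambda$ has an upper bound.
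\item $\mc(\de)$ is the set of pairs $(\kappa_1,\kappa_2)$ with $\kappa_1,\kappa_2\le\lambda$ such that $(\omega,<)^I/\de$ has a $(\kappa_1,\kappa_2)$-cut.
\item $\de$ \emph{saturates} $T$ if $M^I/\de$ is $\lambda^+$-saturated for every $M\models T$.
\item $T$ has $SOP_2$ if there are a formula $\varphi(x,y)$ and tuples $\langle a_\eta:\eta\in\omega^{<\omega}\rangle$ in some $M\models T$ such that the formulas $\varphi(x,a_\eta)$ are consistent along each branch, while any two with incomparable indices are inconsistent.
\end{enumerate}
\end{defn}

\begin{fact}[Keisler; see {\cite[Theorem 6.1.8]{CK}}]\label{f:keisler}
If $\de$ is regular and good, then $M^I/\de$ is $\lambda^+$-saturated for every structure $M$ in a countable language.
\end{fact}

\begin{theorem}\label{t:uf}
The following conditions on $\de$ are equivalent.
\begin{enumerate}
\item $\de$ is good.
\item $\de$ has $\lambda^+$-treetops.
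\item $\mc(\de)=\emptyset$.
\item $\mc(\de)$ contains no pair $(\theta,\theta)$.
\item $\de$ saturates some theory with $SOP_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{f:keisler}, (1) implies all the others, and (3) implies (4) trivially. Let $\cs=\cs(\de)$. We show that each of (2), (4), (5) gives $\lambda<\xt_\cs$, and that this gives (1).

Let $\langle\sigma_\alpha:\alpha<\theta\rangle$ be strictly increasing in $\mct_e=\prod_i S_i/\de$, where $\theta\le\lambda$ is infinite and regular. It suffices to find chains $C_i\subseteq S_i$ such that, for each $\alpha$, $\sigma_\alpha[i]\in C_i$ for $\de$-almost all $i$. The greatest elements of the $C_i$ then represent an upper bound.

Under (2), take an upper bound $\rho$ in $(\omega^{<\omega})^I/\de$, and put $C_i=\{\eta\in S_i:\eta\tlf\rho[i]\}$.

Under (4), assign to each $\eta\in S_i$ a nonempty finite interval $J^i_\eta$ of $\omega$, so that incomparable nodes receive disjoint intervals and passing to a proper extension moves both endpoints strictly inward. The endpoints associated with the $\sigma_\alpha$ form a $(\theta,\theta)$-pre-cut in $(\omega,<)^I/\de$. Let $b$ fill it, and put $C_i=\{\eta\in S_i:b[i]\in J^i_\eta\}$.

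Under (5), take $M$, $\varphi$ and $a_\eta$ witnessing $SOP_2$. The formulas $\varphi(x,\langle a_{\sigma_\alpha[i]}:i\in I\rangle/\de)$, for $\alpha<\theta$, are finitely satisfiable in $M^I/\de$. Let $b$ realize them, and put $C_i=\{\eta\in S_i:M\models\varphi(b[i],a_\eta)\}$.

Now assume $\lambda<\xt_\cs$, and let $f$ be as in the definition of goodness. Enumerating each finite set $\mathcal P(w(i))$ identifies $\prod_i\mathcal P(w(i))/\de$ with some $X_e$. For $\alpha<\lambda$, consider its definable subset
\[ A_\alpha=\prod_{i\in I}\{u\subseteq w(i):\alpha\in u\text{ and }i\in f(u)\}\big/\de. \]
If $v\subseteq\lambda$ is finite and $i\in f(v)\cap\bigcap_{\alpha\in v}Z_\alpha$, then $v$ belongs to the $i$th factor of $A_\alpha$ for each $\alpha\in v$. So the $A_\alpha$ have the f.i.p., and by Theorem \ref{t:compact} they have a common point $\langle u_i:i\in I\rangle/\de$. The function
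\[ f'(v)=\{i\in I: v\subseteq u_i\text{ and }i\in f(u_i)\} \]
takes values in $\de$, satisfies $f'(v)\subseteq f(v)$, and sends unions to intersections.
\end{proof}

\begin{concl}\label{c:sop}
All theories with $SOP_2$ are maximal in Keisler's order.
\end{concl}

\begin{proof}
A regular ultrafilter saturating such a theory is good by Theorem \ref{t:uf}, and so it saturates every theory by Fact \ref{f:keisler}.
\end{proof}

\section{The equality $\xp=\xt$}\label{s:pt}

As in \cite[\S 14]{MS}, we use a generic ultrapower. Following Ulrich \cite[\S 4]{Ul}, we finish by realizing a type, which avoids the peculiar cuts of \cite{Sh885}.

Throughout, $\xp$ and $\xt$ are computed in the ground model $V$. Force with the infinite subsets of $\omega$, ordered by $\subseteq^*$, and let $G$ be generic. Decreasing sequences of conditions of length less than $\xt$ have lower bounds. Hence no new sequences of elements of $V$ of length less than $\xt$ are added, and $G$ is a nonprincipal ultrafilter on $\omega$ in $V[G]$. For $Z\subseteq\omega$, a condition $C$ forces $Z\in G$ exactly when $C\subseteq^*Z$. In $V[G]$, let $\cs=\cs(G)$ be the system of Definition \ref{d:uf}.

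\begin{claim}\label{c:t}
$\xt\le\xt_\cs$.
\end{claim}

\begin{proof}
Let $\theta<\xt$, and let $\langle\sigma_\alpha:\alpha<\theta\rangle$ be increasing in $\mct_e=\prod_n S_n/G$. Choose representatives with $\sigma_\alpha[n]\in S_n$ for all $n$. The sequence of representatives lies in $V$, as does $\langle S_n:n<\omega\rangle$. Some $C\in G$ forces that the sequence is increasing. Thus, for $\beta<\alpha$, we have $\sigma_\beta[n]\tlf\sigma_\alpha[n]$ for all but finitely many $n\in C$.

Work in $V$, and let $C'\subseteq^* C$ be infinite. The sets
\[ E_\alpha=\{(n,\eta):n\in C',\ \eta\in S_n,\ \sigma_\alpha[n]\tlf\eta\} \]
are infinite subsets of a countable set. They are $\subseteq^*$-decreasing because each $S_n$ is finite. Since $\theta<\xt$, they have a pseudo-intersection $E\subseteq E_0$, whose projection $C''\subseteq C'$ is infinite. Choose $\rho\in\prod_n S_n$ with $(n,\rho[n])\in E$ for $n\in C''$. Then $C''$ forces that $\rho/G$ is an upper bound. Such conditions are dense below $C$, so one of them is in $G$.
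\end{proof}

\begin{theorem}\label{t:pt}
$\xp=\xt$.
\end{theorem}

\begin{proof}
Let $\mathcal F\in V$ be a family of fewer than $\xt$ subsets of $\omega$ whose finite subfamilies have infinite intersection. We must find a pseudo-intersection. We may assume that $\mathcal F$ contains all cofinite sets.

In $V[G]$, let $e$ be represented by the identity function on $\omega$. The definable sets
\[ A_B=\prod_{n<\omega}\bigl(B\cap[0,n]\bigr)\big/G\ \subseteq\ X_e\qquad(B\in\mathcal F) \]
have the f.i.p., since any finitely many of them share a standard integer. By Claim \ref{c:t} and Theorem \ref{t:compact}, applied in $V[G]$, they have a common point $x/G$, where $x:\omega\to\omega$ lies in $V$. Some condition $C$ forces this, so $C\subseteq^*x^{-1}[B]$ for every $B\in\mathcal F$. Hence the image $x[C]$, which lies in $V$, satisfies $x[C]\subseteq^*B$ for every $B\in\mathcal F$. Since $\mathcal F$ contains the cofinite sets, $x$ is finite-to-one on $C$, and so $x[C]$ is infinite.
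\end{proof}

\end{document}
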